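\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\Ad}{\mathbb A}\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}\newcommand{\K}{\mathcal K}\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{{\rm SL}}\newcommand{\GL}{{\rm GL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{From spectral gaps to generators of the unit group of the integral group ring of an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give, for every finite group $G$ of order $n$, a finite set of generators for a subgroup of finite index in the unit group of $\Z G$. No condition is imposed on $G$ or on the simple components of $\Q G$, and the coefficients of the generators have absolute value at most $n^{500}$. We also show that the full unit group is generated by units whose coefficients have $O(\sqrt n\,(\log n)^{3/2})$ digits. The main step is a covering estimate for the norm one group of a simple component which is uniform in the centre and, for division algebras, also in the degree.
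\end{abstract}

\section{Introduction}

Let $G$ be a finite group. The unit group $\U(\Z G)$ is arithmetic and hence finitely generated. It is a long-standing problem to exhibit generators, at least for a subgroup of finite index (see \cite[Problems 17 and 23]{Seh}). For abelian groups the Bass units suffice, by the theorem of Bass and Milnor \cite{Bass}. After work of Ritter and Sehgal, it was shown by Jespers and Leal \cite{JLe} that Bass units and bicyclic units suffice for most finite groups. There are two obstructions: non-abelian fixed point free images of $G$, and \emph{exceptional} simple components of $\Q G$. The latter are the non-commutative division algebras that are not totally definite quaternion algebras, and the algebras $M_2(D)$ where $D$ is $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$.

Jespers, Juriaans, Kiefer, de A. e Silva and Souza Filho \cite[Theorem 5.1]{JJKSS} obtained generators up to finite index for nilpotent $G$, provided that $\Q G$ has neither an exceptional division component nor a component $M_2(D)$ with $D$ the rational Hamilton quaternions. For each remaining exceptional component, they run through a congruence subgroup by increasing norm until a polyhedron of finite volume appears. No bound is given for the norm at which this happens. Kiefer \cite{Kie} extended the method to $2\times2$ matrices over definite rational quaternion algebras. Eisele, Kiefer and Van Gelder \cite{EKV} classified the exceptional matrix components and described $\U(\Z G)$ up to commensurability when $G$ has no non-abelian Frobenius complement as an image. Janssens, Jespers and Schnabel \cite{JJS} found new generic units which settle the case of $2$-groups whose only exceptional components are $M_2(\Q)$. For any single group $G$, generators can in principle be computed by the algorithms of Grunewald and Segal \cite{GS} or of Braun, Coulangeon, Nebe and Sch\"onnenbeck \cite{BCNS}, but these do not predict the size of their output. Chinburg and Stover \cite{CS} bounded the height of generators of $S$-unit groups of division algebras for sufficiently large $S$, which excludes ordinary units. They asked whether spectral methods can produce generators of small height.

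In this paper we remove all hypotheses from \cite[Theorem 5.1]{JJKSS}, replace the stopping criterion by a bound known in advance, and pass from finite index to the whole group. Let $n=|G|$. We prove that \emph{the units with coefficients at most $n^{500}$ in absolute value generate a subgroup of finite index in $\U(\Z G)$}; Theorem \ref{main1} says which of them are needed. We also prove, in Theorem \ref{main2}, that \emph{$\U(\Z G)$ itself is generated by the units with coefficients at most}
\[
n^{125\,\delta+2\sqrt{r\log n}}
\]
\emph{in absolute value}. Here $r<n$ is the rank of the group of central units, and $\delta\le\sqrt n$ is at most the largest degree of an irreducible character. As far as we know, these are the first explicit bounds for generators of $\U(\Z G)$, or of a subgroup of finite index, that hold for all finite groups. Some of our generators are specified by an inequality rather than a closed formula, and the exponents are too large for practical computation.

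The passage from a spectral gap to a diameter bound, and from there to generators, is a known idea. See Burger and Schroeder \cite{BSch}, Li and Margulis \cite{LM} for orthogonal groups, Chu and Li \cite{CL} and Steiner \cite{Ste} for Fuchsian groups, and Mohammadi, Salehi Golsefidy and Thilmany \cite{MST} for general diameter bounds. There the dimension of the ambient group is fixed, or the constants depend on it. In a group algebra the dimension $N$ of a component may be comparable with $n$, and our bound for the covolume is $n^{5N}$. The new point is that matrix coefficients decay with an exponent which also grows with $N$, so that $N$ cancels.

Section 2 contains the notation and the results we quote. In Section 3 we prove the covering estimate. In Section 4 we apply it, first to division algebras and then to matrix algebras. Section 5 contains the theorems on group rings.

\section{Preliminaries}

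Throughout, $G$ is a finite group of order $n>1$ and $\log$ is the natural logarithm. Let $|\cdot|$ be the Euclidean norm on $\R G$ for which $G$ is an orthonormal basis, and let $*$ be the linear involution with $g^*=g^{-1}$. For $x=\sum x_gg$, let $\|x\|$ be the largest operator norm of $\rho(x)$, where $\rho$ runs through the irreducible unitary representations of $G$. This is also the operator norm of left, or right, multiplication by $x$ on $\R G$. Thus
\[
\max_g|x_g|\le |x|\le\|x\|\le\sum_g|x_g| .
\]
The \emph{height} of an invertible element is $H(x)=\max\{\|x\|,\|x^{-1}\|\}$. It satisfies $H(xy)\le H(x)H(y)$ and bounds the coefficients of $x$ and $x^{-1}$.

Let $e$ be a primitive central idempotent of $\Q G$. Put $A=\Q Ge$, and let $K$ be its centre, $d$ its degree and $N=d^2[K:\Q]\le n$ its dimension. Define
\[
\delta(A)=\min\{d,4\}\ \text{ if $A$ is a division algebra},\qquad \delta(A)=d\ \text{ otherwise}.
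\]
So $\delta(A)\le4$ for every exceptional component. Galois conjugate characters have the same Frobenius--Schur indicator. Hence we may identify $A_\R=\R Ge$ with $M_m(F)^s$, where $F$ is $\R$, $\C$ or the real quaternions $\HH$, in such a way that $*$ is the conjugate transpose. Then $\|\cdot\|$ is the maximum of the $s$ operator norms. Heights in $A_\R$ are computed with the inverse in $A_\R$, so that $H(x)=H(1-e+x)$. Let $\G=\SL_m(F)^s$ be the group of elements of reduced norm one, and let $\K$ be its subgroup of unitary elements. We have $m=1$ exactly when $A$ is a field or a totally definite quaternion algebra, and then $\G=\K$.

The ideal $\Lambda=\Z G\cap A$ contains $ne$, so it is a full lattice in $A$. Put
\[
\Gamma=\Gamma_e=\{\gamma\in A\cap\G\mid \gamma-e\in\Lambda\}.
\]
This is a congruence lattice in $\G$. Let $\SL_1(\Z G)$ be the group of elements of $\Z G$ with reduced norm one in every component. The maps $\gamma\mapsto1-e+\gamma$ identify $\prod_e\Gamma_e$ with a subgroup of $\SL_1(\Z G)$. It has finite index, because it contains all elements of $\SL_1(\Z G)$ congruent to $1$ modulo $n$.

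The following facts are collected in \cite[Section 2]{EKV}. Part (i) is \cite[Theorem 5]{Bass}, and part (iii) is due to Bass, Vaserstein, Liehl and Venkataramana.

\begin{theorem}\label{known}
\begin{enumerate}[(i)]
\item The images of the Bass units generate a subgroup of finite index in $K_1(\Z G)$.
\item A subgroup of $\U(\Z G)$ has finite index if its image in $K_1(\Z G)$ has finite index and it contains a subgroup of finite index of every $\Gamma_e$.
\item Let $A=M_k(D)$ be non-exceptional, with $D$ a division algebra and $k\ge2$. Let $\OO$ be an order in $D$ and $c$ a positive integer. Then the elementary matrices with off-diagonal entry in $c\OO$ generate a subgroup of finite index in $\SL_k(\OO)$.
\end{enumerate}
\end{theorem}

A positive definite quadratic form on $\Lambda\otimes\R$ is \emph{well-rounded} if its minimal vectors in $\Lambda$ span this space. We use the well-rounded retraction, which also underlies the algorithm of \cite{BCNS}.

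\begin{theorem}[\cite{Ash}]\label{ash}
The space of positive definite quadratic forms on $\Lambda\otimes\R$, taken up to scalars, has a continuous $\GL(\Lambda)$-equivariant retraction onto the subspace of well-rounded forms.
\end{theorem}

We turn to representation theory. Let $F$ be $\R$ or $\C$ and $\epsilon=[F:\R]$. The spherical functions of $\SL_2(F)$ are
\[
\varphi_z(x)=\int|\xi x|^{\epsilon(2z-1)}\,d\xi\qquad(z\in\C),
\]
where $d\xi$ is the invariant probability measure on the unit sphere of $F^2$. One has $\varphi_z=\varphi_{-z}$. Call a unitary representation of $\SL_2(F)$ \emph{$\frac14$-tempered} if every irreducible spherical representation weakly contained in it has $|{\rm Re}\,z|\le\frac14$. We write $L^2_0$ for the orthogonal complement of the constants in $L^2$, and $\Ad$ for the adeles of $\Q$.

\begin{theorem}\label{spec}
\begin{enumerate}[(i)]
\item {\rm(Moore; \cite[Theorem 2.2.6]{Zim})} If $m\ge2$, no closed non-compact subgroup of $\G$ fixes a non-zero vector of $L^2_0(\Gamma\backslash\G)$.
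\item {\rm(\cite[Section V.3.3]{HT})} A unitary representation of $\SL_2(\R)\ltimes\R^2$ without non-zero $\R^2$-fixed vectors is tempered, and so $\frac14$-tempered, on $\SL_2(\R)$.
\item {\rm(\cite{JL,GJ})} Let $Q$ be a quaternion algebra over a number field, possibly a matrix algebra, that is split at all infinite places. Let $\Delta$ be a congruence subgroup of $\SL_1(Q)$. Then $L^2_0(\Delta\backslash\SL_1(Q\otimes_\Q\R))$ is $\frac14$-tempered on each simple factor.
\item {\rm(\cite{BS})} Let $\mathbf H\subseteq\mathbf G$ be connected semisimple $\Q$-groups and $\Delta$ a congruence subgroup of $\mathbf G$. The restriction of $L^2(\Delta\backslash\mathbf G(\R))$ to $\mathbf H(\R)$ is weakly contained in $\bigoplus L^2(\Delta'\backslash\mathbf H(\R))$, the sum being over the congruence subgroups $\Delta'$ of $\mathbf H$.
\item Let $D$ be a division algebra of degree $d$ whose centre is a totally complex number field, and let $\Pi$ be an irreducible constituent of $L^2(D^\times\R_{>0}\backslash(D\otimes\Ad)^\times)$. There is a factorization $d=bc$ such that, at each infinite place $v$, the representation $\Pi_v$ of $\GL_d(\C)$ is a subquotient of a normalized principal series whose inducing characters have absolute values $z\mapsto|z|^{2\nu_{ij}}$, with
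\[
\nu_{ij}=\mu_{i,v}+\tfrac{b+1}2-j,\qquad|\mu_{i,v}|<\tfrac12\qquad(1\le i\le c,\ 1\le j\le b).
\]
If $c=1$, then all these $\Pi_v$ are one-dimensional.
\end{enumerate}
\end{theorem}

Part (v) combines three results. By Badulescu \cite[Theorem 5.1]{Bad}, $\Pi$ agrees at all split places with a representation in the discrete spectrum of $\GL_d$. By M\oe glin and Waldspurger \cite{MW}, that representation is a quotient of the one induced from $\bigotimes_{j=1}^b\sigma|\det|^{(b+1)/2-j}$, with $\sigma$ unitary cuspidal on $\GL_c$. The $\mu_{i,v}$ are the exponents of $\sigma_v$, and they satisfy the Jacquet--Shalika bound (see \cite{MS} for a sharper bound at all places).

Finally, recall the Brauer--Speiser theorem: if the abelian field $K$ is real, then $A$ has Schur index at most $2$.

\section{Towards a bound for a fundamental set}

In this section $m\ge2$, so that $n\ge6$, and $\delta=\delta(A)$. Call $x\in A_\R^\times$ \emph{thick} if
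\[
\|x^{-1}yx\|\ge1\quad\text{for all } 0\ne y\in\Lambda .
\]
The identity $e$ is thick. Thickness is preserved under multiplication on the right by invertible central elements and by unitary elements. We shall show that $\Gamma$ moves every thick element of $\G$ to an element of small height.

Let $\mu$ be the invariant probability measure on $\Gamma\backslash\G$. Let $\mathfrak g$ be the space of elements of $A$ of reduced trace zero, and put
\[
B=\{\exp X\mid X\in\mathfrak g\otimes\R,\ \|X\|\le\tfrac14\}.
\]

\begin{lemma}\label{volume}
If $x\in\G$ is thick, then $\mu(\Gamma xB)\ge n^{-5N}$.
\end{lemma}

\begin{proof}
Suppose $\gamma xb_1=xb_2$ with $\gamma\in\Gamma$ and $b_1,b_2\in B$. Then
\[
\|x^{-1}(\gamma-e)x\|=\|b_2b_1^{-1}-e\|\le\exp(\tfrac12)-1<1,
\]
so $\gamma=e$. Hence $xB$ injects into $\Gamma\backslash\G$.

Let $\mathbf G$ be the norm one group of $A$, viewed as a $\Q$-group. Its Lie algebra is $\mathfrak g$, of dimension $M=N-[K:\Q]$. Let $\omega$ be an invariant form of top degree with value $\pm1$ on a basis of the lattice $L=\mathfrak g\cap\Lambda$, and let $\omega_\infty$, $\omega_p$ be the associated local measures. The compact open subgroups $C_p=\{\gamma\in\mathbf G(\Q_p)\mid\gamma-e\in\Lambda\otimes\Z_p\}$ satisfy $\Gamma=\mathbf G(\Q)\cap\prod C_p$. So $\Gamma\backslash(\G\times\prod C_p)$ embeds in $\mathbf G(\Q)\backslash\mathbf G(\Ad)$. The Tamagawa number of $\mathbf G$ is $1$ \cite[Chapter III]{Weil}, whence $\omega_\infty(\Gamma\backslash\G)\prod_p\omega_p(C_p)\le1$. Therefore
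\[
\mu(\Gamma xB)\ge\omega_\infty(B)\prod_p\omega_p(C_p).
\]

The elements $n(gh-hg)e$, with $g,h\in G$, lie in $L$ and span $\mathfrak g$. Choose a basis $X_1,\dots,X_M$ of $\mathfrak g$ among them. Since $\|X_i\|\le2n$, the ball $\|X\|\le\frac14$ contains all $\sum t_iX_i$ with $|t_i|\le1/(8n^2)$, and so has volume at least $(4n^2)^{-M}$. On this ball $\exp$ is injective. Its Jacobian is the product of the numbers $(1-\exp(-z))/z$ over the eigenvalues $z$ of ${\rm ad}\,X$. As $|z|\le\frac12$, each factor has modulus at least $\frac12$. Thus $\omega_\infty(B)\ge(8n^2)^{-M}$.

Let $p\mid n$. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Then $\exp$ maps $qL\otimes\Z_p$ injectively into $C_p$, and its Jacobian there is a $p$-adic unit. So $\omega_p(C_p)\ge q^{-M}$, and these primes together contribute at least $(2n)^{-M}$.

Let $p\nmid n$. Then $\Z_pG$ is separable over $\Z_p$, so $\Lambda\otimes\Z_p=\Z_pGe\cong\prod_{v\mid p}M_d(\OO_v)$, where the local rings of integers $\OO_v$ of $K$ are unramified. Counting points modulo $p$ gives $\omega_p(C_p)=\prod_{v\mid p}\prod_{i=2}^d(1-({\rm N}v)^{-i})$. These primes contribute at least $\prod_{i=2}^d\zeta_K(i)^{-1}\ge3^{-[K:\Q]}$, because $\zeta_K(i)\le\zeta(i)^{[K:\Q]}$ and $\prod_{i\ge2}\zeta(i)<3$.

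Altogether $\mu(\Gamma xB)\ge(16n^3)^{-M}3^{-[K:\Q]}\ge n^{-5N}$.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{sl2}
Let $\pi$ be a $\frac14$-tempered representation of $\SL_2(\R)$ or $\SL_2(\C)$, and let $P$ be the projection onto the vectors fixed by ${\rm SO}(2)$ or ${\rm SU}(2)$, respectively. Then $\|P\pi({\rm diag}(t,t^{-1}))P\|\le2t^{-1/2}$ for $t\ge1$.
\end{lemma}

\begin{proof}
By direct integral decomposition it suffices to bound $\varphi_z$ for $|{\rm Re}\,z|\le\frac14$. As a function of real $z$, $\varphi_z(x)$ is even and convex. Hence $|\varphi_z|\le\varphi_{{\rm Re}\,z}\le\varphi_{1/4}$. Finally $\varphi_{1/4}({\rm diag}(t,t^{-1}))\le t^{-\epsilon/2}\int|\xi_1|^{-\epsilon/2}d\xi$, and the integral is at most $2$ for both fields.
\end{proof}

From now on $\pi$ is the representation of $\G$ on $L^2_0(\Gamma\backslash\G)$, and $P$ is the projection onto its $\K$-fixed vectors. Put $t=n^{61\delta}$. Let $a\in\G$ be the element all of whose $s$ coordinates are equal to
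\[
{\rm diag}(t,\dots,t,\,1,\,t^{-1},\dots,t^{-1}),
\]
where $t$ and $t^{-1}$ each occur $\lfloor m/2\rfloor$ times and the entry $1$ is present only for odd $m$. Thus $H(a)=t$, however large $m$ and $s$ are.

\begin{lemma}\label{decay}
$\|P\pi(a)P\|<n^{-5N}$.
\end{lemma}

\begin{proof}
\textbf{Case I: $\delta=d$.} We exhibit $q=s\lfloor m/2\rfloor$ commuting copies of $\SL_2(\R)$ or $\SL_2(\C)$ in $\G$ on which $\pi$ is $\frac14$-tempered.

If $m\ge3$, take in each factor of $\G$ the copies of $\SL_2(\R)$ in the coordinates $i$ and $m+1-i$, for $i\le m/2$. Using a third coordinate, each copy extends to a subgroup $\SL_2(\R)\ltimes\R^2$. So parts (i) and (ii) of Theorem \ref{spec} apply.

If $m=2$ and $F\ne\HH$, take the $s$ factors of $\G$ and use part (iii).

If $m=2$ and $F=\HH$, take the standard $\SL_2(\R)$ in each factor. Here $K$ is real and $d=4$. By Brauer--Speiser $A\cong M_2(D)$ for a quaternion algebra $D$, and so $\mathbf G$ contains ${\rm Res}_{K/\Q}\SL_2$. By parts (iv) and (iii), the restriction of $\pi$ to each $\SL_2(K_v)$ is weakly contained in the sum of the trivial representation and a $\frac14$-tempered one. It has no fixed vectors by part (i), so it is $\frac14$-tempered. By the Skolem--Noether theorem, $\SL_2(K_v)$ is conjugate in $\SL_2(\HH)$ to the standard $\SL_2(\R)$.

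In each situation $a=a_1\cdots a_q$, where $a_j={\rm diag}(t,t^{-1})$ in the $j$-th copy. Let $P_j$ be the projection of Lemma \ref{sl2} for that copy. Then $PP_j=P_jP=P$, and $P_j$ commutes with the other copies. Hence $P\pi(a)P=P\prod_j(P_j\pi(a_j)P_j)P$ has norm at most $(2t^{-1/2})^q$. Now $N/d\le2sm$, so $q\ge sm/3\ge N/(6d)$. Since $2t^{-1/2}<n^{-30d}$, the claim follows.

\medskip
\textbf{Case II: $A$ is a division algebra and $d\ge5$.} By Brauer--Speiser, $K$ is totally complex. So $\G=\SL_d(\C)^s$ and $N=2sd^2$. As $\Gamma\backslash\G$ is compact, $\pi$ is a Hilbert sum of non-trivial irreducible representations. We must bound at $a$ the spherical function of each summand $\tau$ that has a $\K$-fixed vector.

We first extend $\tau$ to the multiplicative group. Regard $\tau$ as a subspace of $L^2(Y^1)$, where $Y^1=\mathbf G(\Q)\backslash\mathbf G(\Ad)$. This is a closed subset of the compact space $Y=A^\times\R_{>0}\backslash(A\otimes\Ad)^\times$. The smooth vectors of the irreducible constituents of $L^2(Y)$ span a uniformly dense subspace of $C(Y)$, so their restrictions span a dense subspace of $L^2(Y^1)$. Hence, for some constituent $\Pi$, restriction to $Y^1$ followed by projection onto $\tau$ is a non-zero $\G$-map on smooth vectors. The group $\GL_d(\C)^s$ is the product of $\G$ and its own centre, so $\Pi_\infty$ remains irreducible on $\G$. It follows that $\tau\cong\Pi_\infty|_\G$. We apply Theorem \ref{spec}(v); here $c\ge2$, because $\tau$ is non-trivial.

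Put $T=\log t=244\log n$, and let $\varphi_v$ be the spherical function of the factor of $\tau$ at $v$. By \cite[Proposition 7.15]{Kna},
\[
|\varphi_v(a_v)|\le\Xi(a_v)\exp\Big(2T\sum_{i,j}|\nu_{ij}|\Big),
\]
where $\Xi$ is the Harish-Chandra function. For $\SL_d(\C)$, its value at ${\rm diag}(\exp x_1,\dots,\exp x_d)$ is $\prod_{i<j}(x_i-x_j)/\sinh(x_i-x_j)$ \cite[Chapter IV, \S5]{Hel}. Since $y/\sinh y\le(1+2y)\exp(-y)$ for $y\ge0$, we get
\[
\Xi(a_v)\le(1+4T)^{d^2/2}\exp(-2T\lfloor d^2/4\rfloor).
\]
Moreover $\sum|\nu_{ij}|\le c(b^2/4+b/2)=d(b+2)/4$. If $d$ is even, then $d\ge6$ and $b\le d/2$. If $d$ is odd, then $b\le d/3$. Consequently
\[
\lfloor d^2/4\rfloor-\sum|\nu_{ij}|\ \ge\
\begin{cases}d^2/8-d/2&(d\text{ even}),\\ d^2/6-d/2-1/4&(d\text{ odd}),\end{cases}
\]
and both bounds are at least $d^2/24$. Multiplying over the $s$ places gives
\[
\prod_v|\varphi_v(a_v)|\le\big((1+4T)^{1/4}\exp(-T/24)\big)^N\le(n^2\cdot n^{-10})^N=n^{-8N}.\qedhere
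\]
\end{proof}

\begin{proposition}\label{cover}
For every thick $x\in\G$ there is $\gamma\in\Gamma$ with $H(\gamma^{-1}x)\le2n^{61\delta}$.
\end{proposition}

\begin{proof}
The subsets $E_1=\Gamma B\K$ and $E_2=\Gamma xB\K$ of $\Gamma\backslash\G$ have measures $\mu_1,\mu_2\ge n^{-5N}$ by Lemma \ref{volume}. The functions $1_{E_i}-\mu_i$ are $\K$-fixed, lie in $L^2_0$ and have norm at most $\sqrt{\mu_i}$. By Lemma \ref{decay},
\[
\mu(E_1a\cap E_2)\ge\mu_1\mu_2-\|P\pi(a)P\|\sqrt{\mu_1\mu_2}>0 .
\]
So $\gamma b_1\kappa_1a=xb_2\kappa_2$ for some $\gamma\in\Gamma$, $b_i\in B$ and $\kappa_i\in\K$. Hence $H(\gamma^{-1}x)\le H(b_1)H(a)H(b_2)\le\exp(\frac12)\,t<2t$.
\end{proof}

\section{Applications}

We keep the assumption $m\ge2$ and the notation $\delta=\delta(A)$, and deduce generators for $\Gamma$.

\subsection{Division Algebras}

Here every element is thick, and we obtain relations as well as generators.

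\begin{theorem}\label{division}
Let $A$ be an exceptional division component of $\Q G$, and let $S=\{\gamma\in\Gamma\mid H(\gamma)<n^{125\delta}\}$. Then $S$ generates $\Gamma$, and the equalities $\gamma_1\gamma_2=\gamma_3$ that hold between elements of $S$ are defining relations.
\end{theorem}

\begin{proof}
Left multiplication by a non-zero $y\in\Lambda$ is injective on $\Lambda$. Its determinant is a non-zero integer, so it has an eigenvalue of modulus at least $1$. Conjugation preserves eigenvalues, so every $x\in\G$ is thick.

Put $R=n^{125\delta/2}$ and $W=\{x\K\mid H(x)<R\}$. This is an open path-connected subset of the contractible space $\G/\K$, and $\Gamma W=\G/\K$ by Proposition \ref{cover}. If $\gamma W$ meets $W$, then $H(\gamma)<R^2$. Conversely, suppose that $H(\gamma)<R^2$, and write $\gamma=p\kappa$ with $p$ positive definite and $\kappa\in\K$. Then $p^{1/2}\K\in W\cap\gamma W$. Thus $S=\{\gamma\in\Gamma\mid\gamma W\cap W\ne\emptyset\}$. By Macbeath's theorem \cite[Theorem I.8.10]{BH}, such a set generates $\Gamma$, with defining relations of the form $\gamma_1\gamma_2=\gamma_3$.
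\end{proof}

For example, let $G=Q_8\times C_l$, where $l>1$ is odd and $2$ has odd order modulo $l$. These groups are excluded in \cite{JJKSS}. Their exceptional components are quaternion division algebras, and Theorem \ref{division} presents each corresponding $\Gamma_e$ on its elements of height less than $(8l)^{250}$.

\subsection{Matrix Algebras}

Now let $A=M_k(D)$, with $D$ a division algebra and $k\ge2$. The quotient $\Gamma\backslash\G$ is no longer compact, so we need paths that avoid its cusps.

\begin{lemma}\label{path}
For each $\gamma\in\Gamma$ there is a path of thick elements of $\G$ from $e$ to a point of $\gamma\K$.
\end{lemma}

\begin{proof}
For $x\in A_\R^\times$ define a quadratic form on $A_\R$ by $q_x(w)=|wx|^2$. An operator on $A_\R$ that commutes with left multiplication by $G$ is a right multiplication. Hence $p\mapsto q_p$ is a homeomorphism from the positive definite self-adjoint elements of $A_\R$ onto the left $G$-invariant positive definite forms.

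If $q_x$ is well-rounded, then $x$ is thick. Indeed, let $0\ne y\in\Lambda$. As the minimal vectors span $A$, one of them, say $w$, satisfies $wy\ne0$. Since $wy\in\Lambda$,
\[
|wx|\le|wyx|\le|wx|\,\|x^{-1}yx\| .
\]

The minimal vectors of $q_e$ span a non-zero two-sided ideal of the simple algebra $A$, so $q_e$ is well-rounded. So is $q_\gamma$, because $\Lambda\gamma=\Lambda$. Apply the retraction of Theorem \ref{ash} to the segment from $q_e$ to $q_\gamma$. By equivariance the resulting well-rounded forms are still $G$-invariant. We obtain a path of positive definite thick elements joining, up to scalars, $e$ to $(\gamma\gamma^*)^{1/2}\in\gamma\K$. Dividing each of the $s$ coordinates by the positive $d$-th root of its reduced norm gives the required path in $\G$.
\end{proof}

\begin{theorem}\label{matrix}
The group $\Gamma$ is generated by its elements of height at most $n^{125\delta}$.
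\end{theorem}

\begin{proof}
Let $\gamma\in\Gamma$. By Lemma \ref{path} there are thick elements $x_0=e,x_1,\dots,x_l\in\G$ with $x_l\in\gamma\K$ and $H(x_i^{-1}x_{i+1})\le2$. By Proposition \ref{cover} there are $\gamma_i\in\Gamma$ with $H(\gamma_i^{-1}x_i)\le2n^{61\delta}$, and we may take $\gamma_0=e$ and $\gamma_l=\gamma$. Then $\gamma$ is the product of the elements $\gamma_i^{-1}\gamma_{i+1}$, each of height at most $8n^{122\delta}\le n^{125\delta}$.
\end{proof}

This bound is polynomial in $n$ for the exceptional matrix components. For the others we obtain a polynomial bound, up to finite index, from unipotent elements. No idempotent coming from a subgroup of $G$ is needed, so fixed point free images cause no difficulty. Minkowski's theorem was used to find small elements of rank one in \cite{IRS}, and the counting argument below is that of Siegel's lemma.

\begin{proposition}\label{unip}
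If $A=M_k(D)$, with $k\ge2$, is not exceptional, then the elements $e+y$ with $y\in\Lambda$, $y^2=0$ and $\|y\|\le2n^9$ generate a subgroup of finite index in $\Gamma$.
\end{proposition}

\begin{proof}
Let $V$ be a simple left $A$-module and $l=\dim_\Q V=N/k\le n/2$. Choose a $G$-stable lattice in $V$ and a $G$-invariant inner product. By Minkowski's theorem there are non-zero vectors $v$ in this lattice and $w$ in its dual with $|v||w|\le l$. The map $v'\mapsto\sum_gw(g^{-1}v')g$ embeds $V$ in $\Q G$ as a left ideal. So the image $x$ of $v$ lies in $\Lambda$, has coefficients at most $n$ in absolute value, and has rank one in $M_k(D)$. In particular $|x|^2\le n^3$, $\|x\|\le n^2$, and $xA$ is a minimal right ideal. Choose a $\Q$-basis $xh_1,\dots,xh_l$ of $xA$ with $h_j\in G$.

Since $A=\sum_ggxA$, there are $g_1,\dots,g_k\in G$ with $A=\bigoplus_ig_ixA$. We may assume $xg_1x\ne0$. Then left multiplication by $x$ is injective on the simple module $g_1xA$. Fix $i\ge2$, put $Q=2n^4$, and consider the $(Q+1)^{2l}$ distinct elements
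\[
z=\sum_{j=1}^l(\alpha_jg_1+\beta_jg_i)xh_j,\qquad\alpha_j,\beta_j\in\{0,\dots,Q\}.
\]
Each $xz$ lies in the $l$-dimensional space $xA$ and has integer coefficients of absolute value at most $2lQ|x|^2\le Qn^4$. An element of $xA$ is determined by $l$ suitable coefficients, so $xz$ takes at most $(Q^2+1)^l<(Q+1)^{2l}$ values. Taking a difference, we find a non-zero $z_i\in\Lambda\cap(g_1xA\oplus g_ixA)$ with $xz_i=0$ and $\|z_i\|\le2lQn^2\le2n^7$. As $z_i\notin g_1xA$, the right ideal $\sum_{i\ge2}z_iA$ has dimension at least $N-l$. It is therefore the whole right annihilator of $x$ in $A$.

The orthogonal projection of $A$ onto $Ax$ is right multiplication by an idempotent $f=f^*$. Thus $Ax=Af$ and $\sum_{i\ge2} z_iA=(e-f)A$. The elements $y=z_igx$, with $i\ge2$ and $g\in G$, therefore span $(e-f)Af$, and the $y^*$ span $fA(e-f)$. All of them lie in $\Lambda$, have square zero and have norm at most $2n^9$.

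Choose matrix units with $E_{11}=f$, and an order $\OO$ in $D$. For some positive integer $c$, the group generated by all $e+y$ and $e+y^*$ contains $e+c\OO E_{i1}$ and $e+c\OO E_{1i}$ for $i\ge2$. Taking commutators, it contains $e+c^2\OO E_{ij}$ for all $i\ne j$. Since $\Gamma$ and $\SL_k(\OO)$ are commensurable, Theorem \ref{known}(iii) finishes the proof.
\end{proof}

\section{Group Rings}

It remains to deal with the reduced norms. Bass units can have exponentially large height, so we use the units of Hoechsmann \cite{Hoe} instead. Put $s_i(X)=1+X+\dots+X^{i-1}$. Let $g\in G$ have order $l>1$, and let $1\le i,i',j<l$ be coprime to $l$ with $ii'\equiv1\pmod l$. The corresponding \emph{Hoechsmann unit} is
\[
h_{i,j}(g)=s_{i'}(g^i)\,s_i(g^j)+\frac{1-ii'}{l}\,s_l(g).
\]
Let $\mathcal H$ be the group generated by these elements. The next lemma is essentially well known.

\begin{lemma}\label{hoech}
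Each $h_{i,j}(g)$ is a unit of height at most $n^2$, and the image of $\mathcal H$ in $K_1(\Z G)$ has finite index.
\end{lemma}

\begin{proof}
Under $g\mapsto\zeta$, with $\zeta^l=1$, the element $h_{i,j}(g)$ goes to $1$ if $\zeta=1$, and otherwise to $s_{i'}(\zeta^i)s_i(\zeta^j)=s_i(\zeta^j)/s_i(\zeta)$. So $\|h_{i,j}(g)\|\le ii'\le n^2$, and its inverse is $h_{i,j'}(g^j)$, where $jj'\equiv1\pmod l$. For $\zeta\ne1$ we have $\prod_js_i(\zeta^j)=\prod_j(1-\zeta^{ij})/(1-\zeta^j)=1$. Hence $\prod_jh_{i,j}(g)^{-1}$ is the Bass unit $s_i(g)^{\phi(l)}+\frac{1-i^{\phi(l)}}ls_l(g)$, where $\phi$ is Euler's function. So every Bass unit has a non-zero power in $\mathcal H$, and Theorem \ref{known}(i) applies.
\end{proof}

Let $\rho_\chi$ be a unitary representation with character $\chi\in{\rm Irr}(G)$. Define a homomorphism
\[
\ell:\U(\Z G)\to\R^{{\rm Irr}(G)},\qquad\ell(u)_\chi=\chi(1)^{-1}\log|\det\rho_\chi(u)| .
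\]
It factors through $K_1(\Z G)$, and $|\ell(u)_\chi|\le\log H(u)$. The central units and $\SL_1(\Z G)$ generate a subgroup of finite index. So, by Dirichlet's unit theorem, the image of $\ell$ spans a space whose dimension is the rank $r$ of the group of central units.

\begin{lemma}\label{round}
For every $u\in\U(\Z G)$ there is $h\in\mathcal H$ such that $|\ell(uh^{-1})_\chi|\le\lambda$ for all $\chi$, where $\lambda=2\sqrt{r\log n}\,\log n$.
\end{lemma}

\begin{proof}
We may assume $r\ge1$, and hence $n\ge3$. By Lemma \ref{hoech}, $\ell(u)=\sum_{i=1}^rc_i\ell(h_i)$ for some Hoechsmann units $h_i$ and real numbers $c_i$. Choose independent random integers $z_i\in\{\lfloor c_i\rfloor,\lfloor c_i\rfloor+1\}$ with expectation $c_i$. As $|\ell(h_i)_\chi|\le2\log n$, Hoeffding's inequality shows that $|\sum_i(c_i-z_i)\ell(h_i)_\chi|>\lambda$ has probability at most
\[
2\exp\Big(-\frac{2\lambda^2}{4r(\log n)^2}\Big)=\frac2{n^2}.
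\]
There are at most $n$ characters, so some choice of the $z_i$ works for all of them. Take $h=\prod h_i^{z_i}$.
\end{proof}

We can now prove the main results.

\begin{theorem}\label{main1}
Let $G$ be any finite group of order $n>1$. The following units generate a subgroup of finite index in $\U(\Z G)$:
\begin{enumerate}[(i)]
\item the Hoechsmann units $h_{i,j}(g)$;
\item the units $1+y$, with $y\in\Z G$, $y^2=0$ and $\|y\|\le2n^9$;
\item the units $1-e+\gamma$, with $\Q Ge$ an exceptional component, $\gamma\in\Gamma_e$ and $H(\gamma)\le n^{500}$.
\end{enumerate}
All coefficients of these units and of their inverses have absolute value at most $n^{500}$.
\end{theorem}

\begin{proof}
We verify the conditions of Theorem \ref{known}(ii). The condition on $K_1(\Z G)$ holds by Lemma \ref{hoech}. Let $A=\Q Ge$. If $A$ is a field or a totally definite quaternion algebra, then $\Gamma_e$ is finite. If $A$ is exceptional, then $\delta(A)\le4$, so the list (iii) contains generators of $\Gamma_e$ by Theorems \ref{division} and \ref{matrix}. In all other cases Proposition \ref{unip} applies. The units in (i) and (ii) have height at most $n^2$ and $1+2n^9$, respectively.
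\end{proof}

By the same proof, (i) may be replaced by the Bass units if the bound on the coefficients is not required. By \cite{JLe}, the bicyclic units can take the place of (ii) for those non-exceptional components for which $Ge$ is not fixed point free.

\begin{theorem}\label{main2}
Let $G$ be any finite group of order $n>1$. Let $r$ be the rank of the group of central units of $\Z G$, and let $\delta$ be the maximum of $\delta(A)$ over the simple components $A$ of $\Q G$. Then
\begin{enumerate}[(i)]
\item $\SL_1(\Z G)$ is generated by its elements of height at most $n^{125\delta}$;
\item $\U(\Z G)$ is generated by its elements of height at most $n^{125\delta+2\sqrt{r\log n}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $\Gamma_e$ is generated by elements of height at most $n^{125\delta}$. This follows from Theorems \ref{division} and \ref{matrix} if $m\ge2$, and from $\Gamma_e\subseteq\K$ if $m=1$.

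Let $\lambda\ge0$, and let $u$ be a unit with $|\ell(u)_\chi|\le\lambda$ for all $\chi$. In each component, polar decomposition gives $ue=z_ep_e\kappa_e$, where $z_e$ is central and positive definite, $p_e$ is positive definite of reduced norm one, and $\kappa_e$ is unitary. The eigenvalues of $z_e$ are among the numbers $\exp\ell(u)_\chi$, so $H(z_e)\le\exp\lambda$. For $0\ne y\in\Lambda$, the element $u^{-1}yu$ of $\Z G$ is non-zero and so has norm at least $1$. Hence $ue$ is thick, and therefore so is $p_e$. If $m\ge2$, Proposition \ref{cover} gives $\gamma_e\in\Gamma_e$ with $H(\gamma_e^{-1}p_e)\le2n^{61\delta}$. If $m=1$, then $p_e=e$ and we take $\gamma_e=e$. The unit $\gamma=\prod_e(1-e+\gamma_e)$ is a product of elements of $\SL_1(\Z G)$ of height at most $n^{125\delta}$, and
\[
H(\gamma^{-1}u)\le2n^{61\delta}\exp\lambda .
\]

For $u\in\SL_1(\Z G)$ we can take $\lambda=0$, which proves (i). By Lemmas \ref{hoech} and \ref{round}, an arbitrary unit can be multiplied by units of height at most $n^2$ so that we can take $\lambda=2\sqrt{r\log n}\,\log n$. This proves (ii).
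\end{proof}

Since $\delta\le\sqrt n$ and $r<n$, the coefficients of the generators in (ii) have $O(\sqrt n\,(\log n)^{3/2})$ digits.

\begin{remark}
We do not claim that these bounds are optimal. However, no bound on the height that is independent of $G$ can hold in Theorem \ref{main1}. Let $G$ be cyclic of prime order $p\ge5$, and let $u$ be a unit with $4^{2H(u)^2}<p$. The supports of $u$ and $u^{-1}$ together have at most $2H(u)^2$ elements. By Dirichlet's box principle there is a generator of $G$ for which all their exponents lie strictly between $-p/4$ and $p/4$. Then $u$ lifts to a unit of $\Z[X,X^{-1}]$, so $u\in\pm G$. As $\U(\Z G)$ is infinite, such units do not generate a subgroup of finite index.
\end{remark}

\noindent\textbf{Acknowledgment.} The use of commuting copies of $\SL_2$ in Case I of Lemma \ref{decay} follows Howe and H. Oh (\emph{Duke Math. J.} 113 (2002)).

\end{document}
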